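\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{End Vertices of Maximum Cardinality Search in One Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Maximum cardinality search on a chordal graph always stops at a simplicial vertex, but some simplicial vertices can never come last. Cao, Rong, Wang, and Wang showed how to decide in quadratic time whether a given vertex can, by analyzing Prim's algorithm on the weighted clique graph. We give a short proof of their theorem that only counts neighbors. It shows that the answer can be read off a single search started from the vertex in question, with ties broken arbitrarily. The resulting algorithm runs in linear time, and the same proof establishes the correctness of their two-sweep algorithm.
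\end{abstract}

\section{Introduction}

Maximum cardinality search (\textsc{mcs}) explores a graph by always moving to an unvisited vertex that has the most visited neighbors. Tarjan and Yannakakis~\cite{ty} designed it to recognize chordal graphs, on which its last vertex is always simplicial. The \emph{end vertex problem}, first posed for lexicographic breadth-first search by Corneil et al.~\cite{ckl}, asks whether ties can be broken so that a prescribed vertex $z$ comes last. Beisegel et al.~\cite{beisegel} proved that for \textsc{mcs} the problem is NP-complete in general, and solved it on split graphs and unit interval graphs.

Chordal graphs were settled by Cao et al.~\cite[Theorem~1.1]{cao}, with an $O(n^2)$-time algorithm; throughout, $n$ and $m$ are the numbers of vertices and edges. The algorithm runs \textsc{mcs} from $z$, runs it again with ties broken by the first run, and checks whether $z$ is now last. Its justification is considerably more involved. It translates \textsc{mcs} orderings into runs of Prim's algorithm on the weighted clique graph, studies certain minimum-weight edges of that graph, derives a recursive characterization of the last clique, and finally translates back to the two runs. Rong, Yang, and Li~\cite{ryl} developed this machinery further to solve, in polynomial time, the more general problem of extending a partial order to an \textsc{mcs} ordering. More recently, Rong et al.~\cite{bonus} obtained a linear-time algorithm for the end vertex problem on chordal graphs by a ``bonus-driven'' search.\footnote{We have not had access to the text of~\cite{bonus}, so our comparison of proofs is with~\cite{cao,ryl}. We claim no novelty for the linear running time.} We give an elementary proof of the theorem of Cao et al., with this better bound.

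\begin{theorem}\label{thm:main}
  Given a chordal graph $G$ and a vertex $z$, one can decide in $O(n+m)$ time, hence in $O(n^2)$ time, whether $z$ is an \textsc{mcs} end vertex of $G$.
\end{theorem}

The test is as follows. Run \textsc{mcs} from a simplicial vertex $z$, and note how many visited neighbors each vertex has when it is chosen. After the search has left $N[z]$, watch for the moments when this number reaches a new minimum $k$. Then $z$ is an end vertex if and only if, at each such moment, exactly $k$ visited vertices still have unvisited neighbors.

Each direction takes one short lemma. The only structural result we quote without proof is the original theorem of Tarjan and Yannakakis. Clique trees, clique graphs, Prim's algorithm, and the theory of minimal separators are not needed. What replaces them is the classical fact that the numbers noted during the search are the roots of the chromatic polynomial (see, e.g.,~\cite{agnarsson}), which lets us compare a search that starts at $z$ directly with one that ends there.

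Several ideas come from earlier work. Starting a search at $z$, and viewing a search that ends at $z$ as crossing separators of increasing size, are both taken from Cao et al.~\cite{cao}. Breaking ties by a previous run goes back to Simon~\cite{simon}, and was applied to end vertices in~\cite{ckl}. That the numbers of visited neighbors in an \textsc{mcs} reveal the cliques and separators of a chordal graph is known from Blair and Peyton~\cite{bp}.

\section{Preliminaries}

Graphs are finite, simple, and undirected; they need not be connected. We write $N(v)$, $N[v]$, and $d(v)$ for the open neighborhood, closed neighborhood, and degree of a vertex $v$. For a vertex set $X$, let $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$. A vertex $v$ is \emph{simplicial} if $N[v]$ is a clique, and a graph is \emph{chordal} if all its induced cycles are triangles.

Given an ordering $\sigma$ of $V(G)$, the \emph{earlier neighbors} of $v$ are its neighbors that precede it, and their number $b_\sigma(v)$ is the \emph{back degree} of $v$. We call $\sigma$ \emph{perfect} if the earlier neighbors of every vertex form a clique, i.e., if its reversal is a perfect elimination ordering. In that case its last vertex is simplicial, and its restriction $\sigma|_P$ to any vertex set $P$ is a perfect ordering of the induced subgraph $G[P]$.

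An ordering is an \emph{\textsc{mcs} ordering} if, for every vertex $v$, no vertex after $v$ has more neighbors before $v$ than $v$ has. An \emph{\textsc{mcs} end vertex} is the last vertex of some \textsc{mcs} ordering.

\begin{proposition}[\cite{ty}]\label{prop:ty}
  Every \textsc{mcs} ordering of a chordal graph is perfect. An \textsc{mcs} ordering with any prescribed first vertex can be computed in $O(n+m)$ time.
\end{proposition}

The following fact is well known, and we include its proof.

\begin{proposition}\label{prop:roots}
  All perfect orderings of a graph have the same multiset of back degrees.
\end{proposition}
\begin{proof}
  Color the vertices properly with $q\ge n$ available colors, one by one along a perfect ordering $\sigma$. The earlier neighbors of $v$ have distinct colors, which leaves $q-b_\sigma(v)$ choices for $v$. The graph thus has $\prod_v (q-b_\sigma(v))$ proper colorings. Hence this polynomial in $q$ does not depend on $\sigma$, and neither does its multiset of roots.
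\end{proof}

\section{Maximum cardinality search on chordal graphs}

Let $z$ be a simplicial vertex of a chordal graph $G$, and fix any \textsc{mcs} ordering $\sigma$ that starts with $z$. As long as the visited set is a proper subset of the clique $N[z]$ containing $z$, the vertices adjacent to all of it are precisely the unvisited vertices of $N[z]$. Hence $\sigma$ begins with the vertices of $N[z]$, and their back degrees are $0,1,\ldots,d(z)$.

Let $u_1$ be the first vertex of $\sigma$ outside $N[z]$, and let $u_{j+1}$ be the first vertex after $u_j$ whose back degree is smaller than that of $u_j$, for as long as such vertices exist. We call $u_1,\ldots,u_t$ the \emph{records} of $\sigma$, where $t=0$ if $N[z]=V(G)$. Let $k_j=b_\sigma(u_j)$, let $R_j$ consist of $u_j$ and all vertices after it, and put $R_{t+1}=\emptyset$. Thus $R_1=V(G)\setminus N[z]$. From the definition, and because $u_1$ is not adjacent to $z$, we have
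\begin{equation}\label{eq:records}\tag{$\star$}
  d(z)\ge k_1>\cdots>k_t,
  \qquad\text{and}\qquad
  b_\sigma(v)\ge k_j \ \text{ for all } v\in R_j\setminus R_{j+1}.
\end{equation}
The set $N(R_j)$ contains the $k_j$ earlier neighbors of $u_j$. Whether $z$ is an end vertex depends only on whether it ever contains anything else; see Figure~\ref{fig:example}.

\begin{figure}[ht]
  \centering\small
  \begin{tikzpicture}[dot/.style={circle,draw,fill=black!50,inner sep=1.3pt}]
    \node[dot,label=left:{$z=v_1$}] (1) at (0,0) {};
    \node[dot,label=above:$v_2$] (2) at (1.2,.6) {};
    \node[dot,label=below:$v_3$] (3) at (1.2,-.6) {};
    \node[dot,label=below:$v_4$] (4) at (2.4,0) {};
    \node[dot,label=below:$v_5$] (5) at (3.8,0) {};
    \node[dot,fill=white,label=right:$v_6$] (6) at (2.8,.9) {};
    \draw (2)--(1)--(3)--(2)--(4)--(3) (4)--(5);
    \draw[dashed] (2)--(6);
  \end{tikzpicture}
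  \caption{Without $v_6$, the ordering $\langle v_1,\ldots,v_5\rangle$ has back degrees $0,1,2,2,1$ and records $v_4,v_5$. Here $N(R_1)=\{v_2,v_3\}$ and $N(R_2)=\{v_4\}$, and $z$ is an end vertex. Appending $v_6$ leaves the records unchanged but enlarges $N(R_2)$ to $\{v_2,v_4\}$, and $z$ is no longer an end vertex.}
  \label{fig:example}
\end{figure}

We begin with necessity. The point is that a search ending with $z$ must finish $R_j$ before it visits $k_j+1$ other vertices.

\begin{lemma}\label{lem:necessary}
  If $z$ is an \textsc{mcs} end vertex, then $|N(R_j)|=k_j$ for all $1\le j\le t$.
\end{lemma}
\begin{proof}
  Write $R=R_j$, $P=V(G)\setminus R$, and $k=k_j$. It suffices to show $|N(R)|\le k$. Since $\sigma$ chose $u_j$ when the visited set was $P$,
  \begin{equation}\label{eq:few}
    \text{every vertex of $R$ has at most $k$ neighbors in $P$.}
  \end{equation}

  Let $\tau$ be an \textsc{mcs} ordering that ends with $z$, and let $\tau|_P=\langle p_0,p_1,\ldots\rangle$. In the rest of this proof, ``earlier,'' ``before,'' ``after,'' and ``first'' refer to $\tau$. By~\eqref{eq:records}, each of $0,1,\ldots,k$ occurs exactly once as a back degree of $\sigma|_P$, namely on $N[z]$. By Propositions~\ref{prop:ty} and~\ref{prop:roots}, each also occurs exactly once in $\tau|_P$. As $p_i$ has only $i$ predecessors in $P$, the value $0$ is taken by $p_0$, hence $1$ by $p_1$, and so on up to $k$. Therefore,
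  \begin{equation}\label{eq:many}
    \text{$p_i$ has exactly $k$ earlier neighbors in $P$ if $i=k$, and more if $i>k$.}
  \end{equation}
  Let $R'$ be the set of vertices of $R$ before $p_k$. Then
  \begin{equation}\label{eq:none}
    \text{no vertex of $R'$ is adjacent to any $p_i$ with $i\ge k$.}
  \end{equation}
  Indeed, since $\tau$ is perfect, such a vertex would also be adjacent to all earlier neighbors of $p_i$ in $P$. Together with $p_i$, these are at least $k+1$ vertices, contradicting~\eqref{eq:few}. In particular, \eqref{eq:many} and~\eqref{eq:none} give $b_\tau(p_k)=k$.

  Suppose that $R'\ne R$, and let $r$ be the first vertex of $R$ after $p_k$. Its earlier neighbors form a clique $K\subseteq P\cup R'$. If $K\subseteq P$, then $|K|\le k$ by~\eqref{eq:few}. Otherwise $K$ meets $R'$, so by~\eqref{eq:none} all of $K$ is before $p_k$; since $\tau$ chose $p_k$ rather than $r$, we again have $|K|\le b_\tau(p_k)=k$. Now consider the first vertex of $P$ after $r$, which exists because $\tau$ ends with $z\in P$. By~\eqref{eq:many}, it has more than $k$ neighbors before $r$, so $\tau$ could not have chosen $r$. Hence $R'=R$, and~\eqref{eq:none} gives $N(R)\subseteq\{p_0,\ldots,p_{k-1}\}$.
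\end{proof}

For sufficiency we use the second sweep of Cao et al.~\cite{cao}. Let $\sigma^+$ be the \textsc{mcs} ordering obtained by breaking every tie, including the one for the first vertex, in favor of the vertex that is latest in $\sigma$.

\begin{lemma}\label{lem:sufficient}
  If $|N(R_j)|=k_j$ for all $1\le j\le t$, then $\sigma^+$ ends with $z$.
\end{lemma}
\begin{proof}
  We show for $j=t+1,t,\ldots,1$ that $\sigma^+$ visits $N[R_j]$ before all other vertices. This is vacuous for $j=t+1$. Let $j\le t$ and $S=N(R_j)$. By assumption, $S$ is the set of earlier neighbors of $u_j$ in $\sigma$, so $S\cup\{u_j\}$ is a clique.

  By induction, $\sigma^+$ begins with $N[R_{j+1}]\subseteq N[R_j]$. It remains to show that no vertex $y\notin N[R_j]$ is chosen while the visited set $X$ satisfies $N[R_{j+1}]\subseteq X\subsetneq N[R_j]$. Such a vertex $y$ has no neighbor in $R_j$, hence at most $|S\cap X|$ visited neighbors, and it loses a tie against any vertex of $R_j$. In each of the following cases, another unvisited vertex is preferred to $y$.
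  \begin{itemize}
  \item If $u_j\notin X$, then $u_j\in R_j$ has at least $|S\cap X|$ visited neighbors.
  \item If $u_j\in X$ and $S\not\subseteq X$, then any vertex of $S\setminus X$ has at least $|S\cap X|+1$ visited neighbors.
  \item If $S\subseteq X$, then $R_j\setminus X$ is not empty; let $v$ be its first vertex in $\sigma$. The earlier neighbors of $v$ in $\sigma$ lie in $S\cup R_j$, and so have all been visited. Since $v\notin R_{j+1}$, there are at least $k_j=|S|$ of them by~\eqref{eq:records}.
  \end{itemize}
  This completes the induction.

  The vertices outside $N[R_1]$ are those whose closed neighborhood is $N[z]$, and $z$ is one of them. While unvisited, they all have the same visited neighbors. Since $z$ loses every tie, it is visited last.
\end{proof}

As $\sigma^+$ is itself an \textsc{mcs} ordering, the two lemmas give the following characterization. The equivalence of (i) and (iii) is the correctness of the algorithm of Cao et al.~\cite{cao}.

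\begin{theorem}\label{thm:characterization}
  Let $z$ be a simplicial vertex of a chordal graph $G$, and let $\sigma$ be any \textsc{mcs} ordering of $G$ that starts with $z$. The following are equivalent.
  \begin{enumerate}[(i)]
  \item The vertex $z$ is an \textsc{mcs} end vertex of $G$.
  \item Every record $u_j$ of $\sigma$ satisfies $|N(R_j)|=b_\sigma(u_j)$.
  \item The ordering $\sigma^+$ ends with $z$.
  \end{enumerate}
\end{theorem}

The quadratic term in the running time of~\cite{cao} comes from breaking ties in $\sigma^+$. Condition (ii) can be checked without computing $\sigma^+$ at all, as in Figure~\ref{fig:algorithm}.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.92\textwidth}\small
      \textsc{Input}: A chordal graph $G$ and a vertex $z$.\\
      \textsc{Output}: Whether some \textsc{mcs} ordering of $G$ ends with $z$.
      \begin{tabbing}
        AAA\=AAA\=AAA\=\kill
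        1.\> \textbf{if} $z$ is not simplicial \textbf{then return} ``no'';\\
        2.\> find an \textsc{mcs} ordering $\sigma=\langle v_1,\ldots,v_n\rangle$ with $v_1=z$, and its records;\\
        3.\> $M\leftarrow\emptyset$;\\
        4.\> \textbf{for} $i\leftarrow n$ \textbf{downto} $1$ \textbf{do}\\
        4.1.\>\> $M\leftarrow M\cup N[v_i]$;\\
        4.2.\>\> \textbf{if} $v_i$ is a record and $|M|-(n-i+1)\ne b_\sigma(v_i)$\\
        \>\>\> \textbf{then return} ``no'';\\
        5.\> \textbf{return} ``yes.''
      \end{tabbing}
    \end{minipage}}
  \caption{The one-sweep test for \textsc{mcs} end vertices of chordal graphs.}
  \label{fig:algorithm}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We use the algorithm in Figure~\ref{fig:algorithm}. Step~1 is correct by Proposition~\ref{prop:ty}. When step~4.2 examines a record $v_i=u_j$, we have $M=N[R_j]$ and $|R_j|=n-i+1$, so it compares $|N(R_j)|$ with $b_\sigma(u_j)$. The answer is therefore correct by Theorem~\ref{thm:characterization}.

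  Step~1 counts the edges inside $N(z)$, in $O(n+m)$ time. In step~2, the ordering and its back degrees take $O(n+m)$ time, and one scan finds the records. If $M$ is stored as a Boolean array with a counter, then the iteration of step~4 for $v_i$ takes $O(d(v_i)+1)$ time. The total is $O(n+m)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{agnarsson}
G.~Agnarsson.
\newblock On chordal graphs and their chromatic polynomials.
\newblock \emph{Mathematica Scandinavica}, 93(2):240--246, 2003.

\bibitem{beisegel}
J.~Beisegel, C.~Denkert, E.~K\"ohler, M.~Krnc, N.~Piva\v{c}, R.~Scheffler, and M.~Strehler.
\newblock On the end-vertex problem of graph searches.
\newblock \emph{Discrete Mathematics \& Theoretical Computer Science}, 21(1), 2019.

\bibitem{bp}
J.~R.~S. Blair and B.~Peyton.
\newblock An introduction to chordal graphs and clique trees.
\newblock In \emph{Graph Theory and Sparse Matrix Computation}, pages 1--29. Springer, 1993.

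\bibitem{cao}
Y.~Cao, G.~Rong, J.~Wang, and Z.~Wang.
\newblock Graph searches and their end vertices.
\newblock arXiv:1905.09505, 2019. Journal version in \emph{Algorithmica}, 84, 2022.

\bibitem{ckl}
D.~G. Corneil, E.~K\"ohler, and J.-M. Lanlignel.
\newblock On end-vertices of lexicographic breadth first searches.
\newblock \emph{Discrete Applied Mathematics}, 158(5):434--443, 2010.

\bibitem{bonus}
G.~Rong et al.
\newblock A linear-time algorithm for the MCS end-vertex problem on chordal graphs: A bonus-driven search strategy.
\newblock In \emph{SIAM Symposium on Simplicity in Algorithms (SOSA)}, 2026.

\bibitem{ryl}
G.~Rong, Y.~Yang, and W.~Li.
\newblock A polynomial-time algorithm for MCS partial search order on chordal graphs.
\newblock In \emph{MFCS 2023}, volume 272 of \emph{LIPIcs}, pages 77:1--77:15, 2023. Full version: arXiv:2212.04880.

\bibitem{simon}
K.~Simon.
\newblock A new simple linear algorithm to recognize interval graphs.
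\newblock In \emph{Computational Geometry: Methods, Algorithms and Applications}, volume 553 of \emph{LNCS}, pages 289--308. Springer, 1991.

\bibitem{ty}
R.~E. Tarjan and M.~Yannakakis.
\newblock Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs.
\newblock \emph{SIAM Journal on Computing}, 13(3):566--579, 1984.

\end{thebibliography}

\end{document}
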